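\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\am}{am}

\begin{document}

\title{Non-generic framed polygons and non-circular solutions of the equitangent problem}
\author{Claude}
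\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

An {\it oval} is a smooth closed convex plane curve of positive curvature. Its {\it equitangent locus} consists of the exterior points whose two tangent segments to the oval are equally long, and a circumscribed polygon with vertices in this locus is called {\it equitangent}. An oval is {\it $n$-fine} if an equitangent $n$-gon can be turned all the way around it while staying equitangent (see Section \ref{fine} for details). A circle is $n$-fine for every $n$. This paper is about the other $n$-fine ovals.

The notion is due to J. Jer\'onimo-Castro and S. Tabachnikov \cite{JT}, who adapted the sub-Riemannian method introduced for billiards in \cite{BZ,La}. The tangency points of an equitangent polygon, with the unit tangent vectors attached, form a {\it framed polygon}. Letting every vertex move along its vector, one obtains an $n$-dimensional distribution $\D$ on the $2n$-dimensional space of framed $n$-gons, and $n$-fine curves become curves tangent to $\D$. The main theorem of \cite{JT} says that, on {\it generic} framed polygons, $\D$ is bracket generating of type $(n,2n)$: its sections and their first commutators span the tangent space.

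It is also shown in \cite{JT} that $2$-fine ovals have infinite-dimensional deformations, whereas $3$- and $4$-fine curves are circles. Two matters were left unsettled for $n\ge5$. The first is existence and flexibility. Convex curves surrounded by a closed curve of equitangent points are known: there are piecewise circular ones \cite{JRT,JT}, and others come from F. Wegner's floating bodies \cite{We}, as noted in \cite{JRT}. But these constructions do not allow one to prescribe $n$.

The second is Conjecture 2 of \cite{JT}: an $n$-fine curve whose equitangent $n$-gons are inscribed in a circle is itself a circle. Earlier, it was asked in \cite{JRT} whether the circle is the only oval whose equitangent locus contains a circle surrounding it. We know of no later progress on either question. In the closely related floating body problem, rigidity does persist for pentagons \cite{BMO1,BMO2,AK} and hexagons \cite{AKZ}.

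We extend the main theorem of \cite{JT} to its largest possible domain and settle both matters for every $n\ge 5$. The paper is organized as follows.

Each side of a framed polygon determines a circle, and we call a vertex a {\it joint} if the two circles that meet there are different (Section \ref{joints}). Genericity means that all $n$ vertices are joints. In Section \ref{distr} we prove that $\D$ has type $(n,2n)$ if and only if there are {\it at least three} joints, and that, for $n\ge5$, it is bracket generating as soon as there is any joint at all (Theorem \ref{gen}).

Section \ref{fine} explains why the extension matters: every $n$-fine curve passes through non-generic polygons, but a non-circular one never leaves the domain of Theorem \ref{gen}. We deduce that non-circular $n$-fine ovals with convex equitangent polygons are flexible: an arbitrary small deformation of a short arc extends to an $n$-fine oval (Theorem \ref{flex}).

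The remaining sections construct such ovals. In Section \ref{flow} we discuss the flow on inscribed polygons that was introduced in \cite{JT} for odd $n$. In Section \ref{lin} we solve its linearization along the Poncelet families of bicentric polygons, and find resonances when the inner circle is very eccentric. In Section \ref{exist} we show that these resonances produce, for every $n\ge5$, non-circular real analytic $n$-fine ovals whose equitangent polygons are convex and inscribed in a circle (Theorem \ref{main}). So the conjecture of \cite{JT} fails for each $n\ge5$, and the question of \cite{JRT} has a negative answer.


\section{Framed polygons and their joints} \label{joints}

Throughout, $n\ge3$. In Sections \ref{joints}--\ref{fine} the index $i$ is taken mod $n$, and angles are oriented and measured mod $2\pi$.

\begin{definition}[\cite{JT}]
A framed $n$-gon consists of points $B_i$ in the plane, with $B_i\ne B_{i+1}$, and unit vectors $u_i$ such that
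\begin{equation} \label{frame}
\angle(u_i,B_iB_{i+1})=\angle(B_iB_{i+1},u_{i+1}),\quad i=1,\dots,n.
\end{equation}
\end{definition}

Framed $n$-gons form a subset $\F_n$ of $(\R^2\times S^1)^n$. In \cite{JT} the framings $(u_i)$ and $(-u_i)$ are identified; we work on the double cover, which changes nothing locally.

Let $\psi_i$ be the angle (\ref{frame}), let $\ell_i=|B_iB_{i+1}|$, and let $\vartheta_i$ be the direction of $u_i$. There is a unique oriented circle $C_i$ through $B_i$ and $B_{i+1}$ with unit tangent vectors $u_i$ and $u_{i+1}$ at these points (lines count as circles). Its signed curvature is
$$
\kappa_i=\frac{2\sin\psi_i}{\ell_i}.
$$
Put $\delta_i=\kappa_i-\kappa_{i-1}$. The circles $C_{i-1}$ and $C_i$ share the tangent vector $u_i$ at $B_i$, so they coincide exactly when $\delta_i=0$.

\begin{definition}
A vertex $B_i$ is a joint if $\delta_i\ne0$. A framed polygon is circular if it has no joints, and generic if all its vertices are joints.
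\end{definition}

\begin{lemma} \label{two}
A non-circular polygon has at least two joints. If it has exactly two, they occupy the same point of the plane. The $n$-gons with two joints form finitely many families, each depending on $n+3$ parameters.
\end{lemma}

\proof The first claim follows from $\sum\delta_i=0$. If there are two joints, then the $C_i$ comprise two distinct tangent circles, and each joint lies on both, hence at their only common point. Once the indices of the joints are chosen, the polygon is determined by this point and its framing vector (three parameters), two curvatures, and the positions of the other $n-2$ vertices on the circles. \proofend

Consider the following coframe, defined near $\F_n$ in $(\R^2\times S^1)^n$, where $J$ is the rotation through $\pi/2$:
$$
\tau_i=u_i\cdot dB_i,\qquad \omega_i=Ju_i\cdot dB_i,\qquad y_i=d\vartheta_i-\kappa_i\tau_i .
$$
Since $d(Ju_i)=-u_i\,d\vartheta_i$, we have
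\begin{equation} \label{domega}
d\omega_i=\tau_i\wedge y_i.
\end{equation}
At a point of $\F_n$, let $\D$ be the space of vectors that satisfy the linearization of (\ref{frame}) and move each $B_i$ along $u_i$, that is, are annihilated by all $\omega_i$. On generic polygons this is the distribution of \cite[Section 4]{JT}.

\begin{lemma} \label{eqs}
The space $\D$ is given by the equations $\omega_i=0$ and
\begin{equation} \label{D}
y_{i-1}+y_i+\delta_i\tau_i=0,\quad i=1,\dots,n.
\end{equation}
\end{lemma}

\proof Condition (\ref{frame}) says that $\vartheta_i+\vartheta_{i+1}$ is twice the direction of the side $B_iB_{i+1}$. The components of $u_i$ and $u_{i+1}$ normal to this side are $-\sin\psi_i$ and $\sin\psi_i$. Hence, when $\omega_i=\omega_{i+1}=0$, the side turns at the rate $(\tau_i+\tau_{i+1})\sin\psi_i/\ell_i$, and the linearized condition is
\begin{equation} \label{linframe}
d\vartheta_i+d\vartheta_{i+1}=\kappa_i(\tau_i+\tau_{i+1}).
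\end{equation}
This is (\ref{D}) with the index $i+1$. \proofend


\section{The distribution on non-circular polygons} \label{distr}

The next theorem contains the result of \cite{JT} as the case of $n$ joints.

\begin{theorem} \label{gen}
The non-circular framed $n$-gons form a real analytic manifold of dimension $2n$, and $\D$ is a distribution of rank $n$ on it. At a polygon with $r$ joints,
$$
\dim\,(\D+[\D,\D])=\begin{cases}2n&\text{if } r\ge3,\\ 2n-1&\text{if } r=2.\end{cases}
$$
If $n\ge5$, then $\D$ is bracket generating at every non-circular polygon.
\end{theorem}

\proof Let $i_1,\dots,i_r$ be the indices of the joints in cyclic order, and put $Y_s=y_{i_s}$, with $s$ taken mod $r$. The equations (\ref{D}) at the other vertices say that $y_i=\pm Y_s$ for $i_s\le i<i_{s+1}$, with alternating signs. The equations at the joints then read
$$
\tau_{i_s}=-\frac{Y_s\pm Y_{s-1}}{\delta_{i_s}}.
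$$
Therefore the forms $Y_1,\dots,Y_r$, together with the $n-r$ forms $\tau_i$ at the non-joints, are linear coordinates on $\D$.

In particular $\dim\D=n$. The ambient space has dimension $3n$, so the differentials of the $n$ equations (\ref{frame}) and the $n$ forms $\omega_i$ are linearly independent. This proves the first statement.

The forms $\omega_i$ identify $T\F_n/\D$ with $\R^n$, and $\omega_i([X,X'])=-d\omega_i(X,X')$ for sections $X,X'$ of $\D$. Hence $\dim(\D+[\D,\D])-n$ is the dimension of the span of the 2-forms $d\omega_i|_{\D}$. By (\ref{domega}), up to non-zero factors, these forms are
$$
\tau_i\wedge Y_s\quad (i_s<i<i_{s+1})\qquad\text{and}\qquad Y_{s-1}\wedge Y_s\quad(s=1,\dots,r).
$$
For $r\ge3$ they are the products of $n$ different pairs of coordinates, so they are independent. For $r=2$ exactly one pair, $Y_1,Y_2$, occurs twice. This proves the formula.

For the last statement we use Nagano's theorem \cite{Na}: given a Lie algebra of real analytic vector fields, every point lies on an immersed submanifold whose tangent space at each of its points is the space of values of these fields. Apply it to the algebra generated by a local analytic frame of $\D$. If $\D$ were not bracket generating at some polygon, the submanifold through this polygon would have dimension $2n-1$ and, by the formula, would consist of polygons with two joints. Lemma \ref{two} would give $2n-1\le n+3$, that is, $n\le4$. \proofend

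\begin{remark}
{\rm No circular polygon can be added to the domain of the theorem. If $n$ is odd, the polygons on a fixed circle form an $n$-dimensional leaf of $\D$, as observed in \cite{JT}. If $n$ is even, the equations (\ref{D}) become dependent at a circular polygon, and $\dim\D$ jumps to $n+1$.}
\end{remark}


\section{$n$-fine curves and their deformations} \label{fine}

\begin{definition}[\cite{JT}]
An $n$-fine curve is the curve traced by the vertices of a smooth family $Q(t)=(B_i(t),u_i(t))$, $t\in\R$, of framed $n$-gons such that, for all $i$ and $t$,
\begin{enumerate}
\item $\dot B_i(t)$ is a positive multiple of $u_i(t)$;
\item $B_i(t+1)=B_{i+1}(t)$;
\item $u_i(t)$ and $u_{i+1}(t)$ are not collinear.
\end{enumerate}
\end{definition}

We call an $n$-fine oval {\it simple} if $B_1(t)$, $0\le t\le n$, goes around it once. Its equitangent polygons, formed by the tangent lines at the points $B_i(t)$, are then convex.

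\begin{proposition} \label{avoid}
For every $n$-fine curve, some polygon $Q(t)$ is not generic. If the curve is not a circle, then no $Q(t)$ is circular.
\end{proposition}

\proof The function $\kappa_1(t)$ is $n$-periodic, so $\delta_2(t)=\kappa_1(t+1)-\kappa_1(t)$ has zero mean and vanishes somewhere.

For the second claim, evaluate $\tau_i$ and $y_i$ on $\dot Q\in\D$. We obtain periodic functions of $t$, with $\tau_i>0$. From $2\dot\psi_i=\dot\vartheta_{i+1}-\dot\vartheta_i$ and (\ref{linframe}) we get $\dot\psi_i=\kappa_i(\tau_{i+1}-\tau_i)/2-y_i$. Also $\dot\ell_i=(\tau_{i+1}-\tau_i)\cos\psi_i$. Therefore
\begin{equation} \label{kdot}
\dot\kappa_i=-m_iy_i,\qquad m_i=\frac{2\cos\psi_i}{\ell_i}.
\end{equation}
By condition 3 the functions $m_i$ do not vanish, and by condition 2 they all have the same sign.

We claim that $y=O(|\delta|)$, uniformly in $t$. By (\ref{D}), $y_i=(-1)^iy_0+O(|\delta|)$ for $0\le i\le n$. For odd $n$, take $i=n$ and the claim follows. For even $n$, (\ref{D}) implies $\sum(-1)^i\delta_i\tau_i=0$. Differentiating this identity and using (\ref{kdot}), we find
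$$
y_0\sum(m_{i-1}+m_i)\tau_i=O(|\delta|).
$$
The sum does not vanish, and the claim follows again.

Thus $\dot\delta=O(|\delta|)$. If $\delta=0$ at one moment, then $\delta\equiv0$ by Gronwall's inequality, and so $y\equiv0$. Then the curvature $\dot\vartheta_1/\tau_1$ of the curve equals $\kappa_1$, which is constant by (\ref{kdot}). \proofend

For a simple $n$-fine oval the points $B_i(t)$ are pairwise distinct. If it is not a circle, then Lemma \ref{two} and Theorem \ref{gen} show that $\D$ has type $(n,2n)$ at every $Q(t)$. This has the following consequence.

\begin{theorem} \label{flex}
Let $\g$ be a non-circular simple $n$-fine oval, and let $I$ be a closed arc of $\g$ lying strictly between $B_1(t_0)$ and $B_2(t_0)$ for some $t_0$. For every $C^\infty$-neighborhood $U$ of $\g$, each arc sufficiently $C^\infty$-close to $I$ is contained in a simple $n$-fine oval that belongs to $U$.
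\end{theorem}

\proof For $n=2$, flexibility is proved in \cite{JT} by showing that the end-point map is a submersion. We use instead the second order criterion \cite[Theorem 20.3]{AS}: {\it let $E$ be a smooth map from a neighborhood of $0\in\R^N$ to a manifold, and let $dE(0)$ have corank $m$. Suppose that, for every non-zero covector $\lambda$ annihilating the image of $dE(0)$, the form $\lambda\,{\rm Hess}\,E$ on $\ker dE(0)$ has negative index at least $m$. Then $E$ is open at $0$, that is, it maps neighborhoods of $0$ onto neighborhoods of $E(0)$.}

The next lemma is the standard argument behind the Goh condition \cite[Chapter 20]{AS}. We include it because we need smooth variations.

\begin{lemma} \label{open}
Let $\dot Q=\sum f_i(t)X_i(Q)$, $0\le t\le t_1$, with smooth controls $f_i$ and smooth vector fields $X_1,\dots,X_n$. Assume that the $X_i$ and $[X_i,X_j]$ span the tangent space at $Q(t_*)$ for some $0<t_*<t_1$. Let $E(v)$ be the end point of the trajectory from $Q(0)$ with the controls $f+v$. Then the restriction of $E$ to some finite-dimensional subspace of $C_c^\infty((0,t_1),\R^n)$ is open at $0$.
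\end{lemma}

\proof For $p\in\R^n$, let $g_t(p)$ be the field $\sum p_iX_i$ carried from time $t$ to time $t_1$ by the flow of $\sum f_iX_i$. One has $dE(v)=\int g_t(v(t))\,dt$. If $\lambda\neq0$ annihilates the image of $dE$, then $\lambda\,{\rm Hess}\,E$ is the restriction to $\ker dE$ of
$$
H_\lambda(v)=\iint_{s<t}\lambda\big([g_s(v(s)),g_t(v(t))]\big)\,ds\,dt,
$$
see \cite[Section 20.3]{AS}; all fields are evaluated at $Q(t_1)$. Since $\lambda$ annihilates every $g_{t_*}(p)$, the skew form $\Omega(p,p')=\lambda([g_{t_*}(p),g_{t_*}(p')])$ is not zero.

For $\zeta\in C_c^\infty(\R,\R^n)$ put $v_\eps(t)=\zeta'((t-t_*)/\eps)$. Then
$$
\lim_{\eps\to0}\eps^{-2}H_\lambda(v_\eps)=\int\Omega(\zeta,\zeta')\,dt.
$$
The right hand side is a signed area, and it is negative for a suitable loop $\zeta$. It is then negative definite on the span of any finite number of translates of this loop with disjoint supports. Hence $H_\lambda$ has infinite negative index, and so does its restriction to $\ker dE$, which has finite codimension.

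Let $m$ be the corank of $dE$. For each $\lambda$ of unit length, choose an $m$-dimensional subspace of $\ker dE$ on which $H_\lambda$ is negative definite. It serves all nearby $\lambda$ as well, so finitely many subspaces suffice. Add to their sum a finite-dimensional space on which $dE$ attains its whole image, and apply the criterion (or the inverse function theorem, if $m=0$). \proofend

We return to the theorem, and assume that $t_0=0$. The coordinates found in the proof of Theorem \ref{gen} show that $\tau_1$ and $y_1$, hence $\tau_1$ and $d\vartheta_1$, are independent on $\D$ at every non-circular polygon. So, in a contractible neighborhood of the embedded arc $Q([0,1])$, there is a frame $X_1,\dots,X_n$ of $\D$ whose dual coframe begins with $\tau_1,d\vartheta_1$. Write $\dot Q=\sum f_iX_i$. Then $f_1$ is the speed of $B_1$, and $f_2$ is the angular velocity of its tangent vector.

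Choose $0<t_1<t_2<1$ with $I\subset B_1((t_1,t_2))$. An arc close to $I$ is contained in a curve $B_1^*(t)$, $t\in[0,1]$, which is close to $B_1(t)$ and differs from it only on a compact part of $(t_1,t_2)$. Replace $f_1,f_2$ by the speed and the angular velocity of $B_1^*$, and solve the equation backward from $Q(1)$ to the time $t_1$. A plane curve is determined by these two functions and by its final point and direction, so the first vertex of the solution $Q^*(t)$ is $B_1^*(t)$.

The polygon $Q^*(t_1)$ is close to $Q(t_1)$. By Lemma \ref{open}, it is reached from $Q(0)$ after a $C^\infty$-small change of the controls, compactly supported in $(0,t_1)$. We obtain a smooth curve $Q^*(t)$, $t\in[0,1]$, tangent to $\D$, close to $Q$, and equal to $Q$ near both ends. Condition 2 extends it smoothly to all $t$. Conditions 1 and 3 are open, as is the property of parameterizing an oval once, so $Q^*$ defines the required oval. \proofend


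\section{A flow on inscribed polygons} \label{flow}

From now on $n\ge5$, $i=\sqrt{-1}$, and $\G$ is the unit circle. A convex $n$-gon with vertices $e^{i\alpha_j}$ is given by an increasing sequence $A=(\alpha_j)_{j\in\Z}$ with $\alpha_{j+n}=\alpha_j+2\pi$. Let ${\cal S}_n$ be the space of these sequences; its tangent vectors are the $n$-periodic sequences. Put
$$
\theta_j=\frac{\alpha_{j+1}+\alpha_j}{2},\qquad \varphi_j=\frac{\alpha_{j+1}-\alpha_j}{2}.
$$
The $j$th side has outer normal $e^{i\theta_j}$, support number $\cos\varphi_j$, and length $2\sin\varphi_j$. We study the system
\begin{equation} \label{sys}
\dot\alpha_j+\dot\alpha_{j+1}=2\sin\varphi_j,\qquad\text{that is,}\qquad \dot\theta_j=\sin\varphi_j,
\end{equation}
and its linearization
\begin{equation} \label{linsys}
\dot\beta_j+\dot\beta_{j+1}=(\beta_{j+1}-\beta_j)\cos\varphi_j.
\end{equation}
For odd $n$, (\ref{sys}) is the system of \cite[Section 8]{JT}. Let ${\cal X}={\cal S}_n$ if $n$ is odd. If $n$ is even, let ${\cal X}$ be the zero set of $G=\sum_{j=1}^n(-1)^j\sin\varphi_j$.

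\begin{lemma} \label{field}
The set ${\cal X}$ is an analytic manifold, and the solutions of (\ref{sys}) are the trajectories of an analytic vector field $\xi$ on it. The solutions of (\ref{linsys}) that are $n$-periodic in $j$ are the solutions of the variational equation of $\xi$.
\end{lemma}

\proof For odd $n$, both systems can be solved uniquely for the derivatives. For even $n$, (\ref{sys}) can be solved for $\dot A$ exactly when $G=0$, and $\dot A$ is determined up to a multiple of the vector $\sigma=((-1)^j)$. One has $dG(\sigma)=-\sum\cos\varphi_j$. This is negative, because $\varphi_j+\varphi_{j+1}<\pi$ implies $\cos\varphi_j+\cos\varphi_{j+1}>0$. So ${\cal X}$ is a hypersurface, and exactly one choice of $\dot A$ is tangent to it.

Likewise, (\ref{linsys}) implies $dG(\beta)=0$ and determines $\dot\beta$ from $\beta$ up to a multiple of $\sigma$. The multiple is found by differentiating $dG(\beta)=0$ in $t$. Thus a solution is determined by its initial value, which is tangent to ${\cal X}$. The solution of the variational equation with this initial value also satisfies (\ref{linsys}), so the two agree. \proofend

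\begin{lemma} \label{oval}
Let a solution of (\ref{sys}) satisfy $\dot\alpha_j>0$ and $\alpha_j(t+T)=\alpha_{j+1}(t)$ for all $j,t$. Define $h$ by $h(\theta_0(t))=\cos\varphi_0(t)$, and assume that $h+h''>0$. Then $h$ is the support function of an analytic simple $n$-fine oval with the equitangent polygons $A(t)$. The two tangent segments from $e^{i\alpha_j}$ have length $\dot\alpha_j$.
\end{lemma}

\proof Since $\dot\theta_0>0$ and $\theta_0(t+nT)=\theta_0(t)+2\pi$, the function $h$ is analytic and $2\pi$-periodic. Moreover $h(\theta_j)=\cos\varphi_j$ and $h'(\theta_j)=-\dot\varphi_j$ for all $j$. So the $j$th side touches the oval at $B_j=(\cos\varphi_j-i\dot\varphi_j)e^{i\theta_j}$. As $\alpha_j=\theta_j-\varphi_j$ and $\alpha_{j+1}=\theta_j+\varphi_j$, we get
$$
B_j-e^{i\alpha_j}=\dot\alpha_j\,ie^{i\theta_j},\qquad e^{i\alpha_{j+1}}-B_j=\dot\alpha_{j+1}\,ie^{i\theta_j}.
$$
This gives the lengths. Since they are equal, the tangent vectors $ie^{i\theta_j}$ frame the polygon $(B_j)$. After rescaling time, conditions 1--3 hold, because $\dot\theta_j>0$ and $0<\theta_{j+1}-\theta_j=\varphi_j+\varphi_{j+1}<\pi$. \proofend

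We shall look for solutions with a mirror symmetry. Set
$$
(R_0A)_j=-\alpha_{-j},\qquad (R_1A)_j=-\alpha_{-1-j},\qquad W(A)=\sum_{j=1}^ne^{i\theta_j}.
$$
The same formulas define $R_0$ and $R_1$ on tangent vectors.

\begin{lemma} \label{sym}
1) The function $W$ is an integral of (\ref{sys}). It is real at the fixed points of $R_0$ and of $R_1$.\\
2) The fixed points of $R_0$ belong to ${\cal X}$.\\
3) If a solution has $A(0)$ fixed by $R_0$ and $A(T/2)$ fixed by $R_1$, where $T>0$, then it exists for all $t$, and $A(-t)=R_0A(t)$, $\alpha_j(t+T)=\alpha_{j+1}(t)$.
\end{lemma}

\proof One has $\dot W=\sum i\sin\varphi_j\,e^{i\theta_j}=\frac12\sum(e^{i\alpha_{j+1}}-e^{i\alpha_j})=0$, and both involutions conjugate $W$. At a fixed point of $R_0$ one has $\varphi_{-1-j}=\varphi_j$, so the terms of $G$ cancel in pairs. Finally, both involutions take solutions to solutions with time reversed. By uniqueness, $A(-t)=R_0A(t)$ and $A(T-t)=R_1A(t)$. These reflections extend the solution to all $t$, and $A(t+T)=R_1R_0A(t)$ is the shift of the index by one. \proofend

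\begin{remark}
{\rm For bicentric polygons, the conservation of $W$ is Weill's theorem on the centroid of the tangency points, see \cite{Tr}. On the level $W=0$ the vectors $e^{i\theta_j}$ form a closed equilateral polygon, and (\ref{sys}) describes the carousels of the floating body problem \cite{BMO1,AK}. Our solutions will lie far from this level.}
\end{remark}

\begin{example} \label{jacobi}
{\rm We recall Jacobi's parameterization of bicentric polygons, using the standard notation for elliptic functions \cite[Chapter XXII]{WW}: the modulus is $k\in(0,1)$, the complementary modulus is $k'$, the quarter periods are $K,K'$, and $\cs=\cn/\sn$. Put
$$
a=\frac Kn,\qquad b=2a,\qquad c=\frac{\sn a\cn a}{\dn a},\qquad T=\frac bc,
$$
and define $A^k(t)$ by
$$
\alpha_j(t)=2\am(ct+jb).
$$
With $u=ct+jb+a$ and $\Delta=1-k^2\sn^2a\sn^2u$, the addition formulas give $\dn(u-a)+\dn(u+a)=2\dn a\dn u/\Delta$ and
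\begin{equation} \label{add}
\sin\varphi_j=\frac{2\sn a\cn a\dn u}{\Delta},\qquad \cos\varphi_j=\frac{\cn^2a-\sn^2a\dn^2u}{\Delta}.
\end{equation}
Hence $A^k$ solves (\ref{sys}). It has $\dot\alpha_j>0$, the polygon $A^k(0)$ is fixed by $R_0$, and $A^k(T/2)$ is fixed by $R_1$. The identity $\cn v\cn(v+b)+\dn b\sn v\sn(v+b)=\cn b$ yields
$$
h(\theta)=\frac{2\cn b}{1+\dn b}-\frac{1-\dn b}{1+\dn b}\cos\theta.
$$
This is the support function of a circle, whose radius is positive since $b<K$.

The function $f=1/\cs$ satisfies $f'=\sqrt{(1+f^2)(1+k'^2f^2)}\ge\sqrt{1+f^2}$ on $[0,K)$, so
\begin{equation} \label{csb}
0<\cs b\le 1/\sinh b.
\end{equation}
As $k\to1$, we have $b\to\infty$. Hence $\alpha_1(0)$ and $\alpha_{n-1}(0)=2\pi-\alpha_1(0)$ tend to $\pi$, and
\begin{equation} \label{Wlim}
W(A^k)\to-(n-2).
\end{equation}}
\end{example}


\section{Linearization along bicentric polygons} \label{lin}

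In \cite{JT} the flow is linearized at the regular polygon, $k=0$. We solve (\ref{linsys}) along $A^k$ and then let $k$ tend to $1$. The solutions are modeled on Hermite's solutions of Lam\'e's equation \cite[Chapter XXIII]{WW}; see \cite{BBT} for the use of such functions in a kindred problem.

Put $\nu=\pi/(2K')$ and $q=e^{-4\nu K}$, and introduce the theta function
$$
S(v)=\frac{\sinh\nu v}{\nu}\prod_{j\ge1}\frac{(1-q^je^{2\nu v})(1-q^je^{-2\nu v})}{(1-q^j)^2}.
$$
It is entire, odd, and real on the real axis, with $S'(0)=1$. Its zeros are simple and form the lattice $\Lambda=2K\Z+2iK'\Z$, and
\begin{equation} \label{quasi}
S(v+2iK')=-S(v),\qquad S(v+2K)=-e^{2\nu(v+K)}S(v).
\end{equation}
For $w$ in the strip $0<{\rm Im}\,w<\pi$ (note that $\pi<2K'$), define
$$
\mu=\cs w-\frac{S'(w)}{S(w)},\qquad \Phi(v)=\frac{S(v+w)}{S(v)S(w)}\,e^{\mu v},\qquad z=\frac{\cs w+\cs b}{\Phi(b)},\qquad Z=ze^{\mu b}.
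$$

\begin{lemma} \label{bloch}
Let $w$ be purely imaginary. Then $|z|=|Z|=1$, and the functions
$$
\beta_j(t)=z^j\,\Phi(ct+jb-iK'),\quad j\in\Z,
$$
satisfy (\ref{linsys}) along $A^k$. For real $t$,
\begin{equation} \label{props}
\overline{\beta_j(t)}=-\beta_{-j}(-t),\qquad \beta_j(t+T)=z^{-1}\beta_{j+1}(t),\qquad \beta_{j+n}=Z^ne^{2\nu w}\beta_j.
\end{equation}
\end{lemma}

\proof The translations by $2K$ and $2iK'$ multiply $\Phi$ by the constants $e^{2\nu w+2K\mu}$ and $e^{2iK'\mu}$. Modulo $\Lambda$, the function $\Phi$ has one zero, at $-w$, and one pole, at $0$. By the choice of $\mu$,
$$
\Phi(v)=v^{-1}+\cs w+O(v).
$$
Comparing zeros, poles and leading terms of two elliptic functions, we see that $\Phi(v)\Phi(-v)=\cs^2w-\cs^2v$. Hence
\begin{equation} \label{values}
z\Phi(b)=\cs w+\cs b,\qquad z^{-1}\Phi(-b)=\cs w-\cs b.
\end{equation}
The numbers $\cs w$ and $\mu$ are imaginary, and $\overline{\Phi(v)}=-\Phi(-\bar v)$. Therefore $|\Phi(b)|^2=\cs^2b-\cs^2w=|\cs w+\cs b|^2$, so $|z|=|Z|=1$. The relations (\ref{props}) follow, since $cT=b$ and $nb=2K$.

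To verify (\ref{linsys}), put $v=ct+jb-iK'$ and write $\cos\varphi_j=cP(v)$. By (\ref{add}), $P$ is $\Lambda$-periodic, and its poles can occur only at the zeros $u=\pm a+iK'$ of $\Delta$, that is, at $v=0$ and $v=-b$. The derivative $\dot\alpha_j=2c\dn(v+iK')=-2ic\cs v$ solves (\ref{linsys}), so
$$
P(v)=\frac{\cs'v+\cs'(v+b)}{\cs(v+b)-\cs v}.
$$
Since $\cs\eps=\eps^{-1}+O(\eps)$, this gives
$$
P(\eps)=\eps^{-1}+\cs b+O(\eps),\qquad P(-b+\eps)=-\eps^{-1}+\cs b+O(\eps).
$$
We need to show that the function
$$
N(v)=\Phi'(v)+z\Phi'(v+b)-P(v)\,\big[z\Phi(v+b)-\Phi(v)\big]
$$
vanishes. By (\ref{values}), the bracket equals $-\eps^{-1}+\cs b+O(\eps)$ at $v=\eps$, and $z(\eps^{-1}+\cs b+O(\eps))$ at $v=-b+\eps$. Its product with $P$ is thus $-\eps^{-2}+O(1)$ in the first case and $-z\eps^{-2}+O(1)$ in the second. These are the principal parts of $\Phi'(v)+z\Phi'(v+b)$.

The function $N$ has the same multipliers as $\Phi$, so it is entire. Then $N/\Phi$ is an elliptic function with at most one simple pole, hence a constant. It vanishes at $v=0$, so $N\equiv0$. \proofend

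Next we select the solutions that are $n$-periodic in $j$. Put
$$
L=\Big\lfloor\frac{n-3}{2}\Big\rfloor,\qquad \eta_l=\frac{\pi l}{n-2}\in\Big(0,\frac\pi2\Big),\quad l=1,\dots,L.
$$
The assumption $n\ge5$ enters here: it means that $L\ge1$.

\begin{lemma} \label{modes}
For $k$ close to $1$ and $l=1,\dots,L$, the equation $Z^ne^{2\nu w}=1$ has an imaginary root $w_l$, analytic in $k$. The respective values of $\mu$ and $z$ satisfy, as $k\to1$,
$$
\mu_l\to-i\tan\eta_l,\qquad z_l=e^{2i\chi_l},\qquad \chi_l=a\tan\eta_l-\eta_l+o(1),
$$
where $\chi_l$ is a real continuous function of $k$.
\end{lemma}

\proof As $k\to1$, one has $k'=O(e^{-K})$ and $K'=\pi/2+O(k'^2)$. Hence $\nu=1+O(e^{-nb})$, while $q=e^{-2\nu nb}$. The following equalities therefore hold up to $O(e^{-b})$, uniformly for $w$ in compact subsets of the strip:
$$
S(w)\approx\sinh w,\quad S'(w)\approx\cosh w,\quad \frac{S(b+w)}{S(b)}\approx e^w,\quad \cs w\approx\frac1{\sinh w},\quad \cs b\approx0.
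$$
The first three are read off the product for $S$, the fourth holds with the error $O(k'^2)$, and the last is (\ref{csb}). Consequently
$$
Z=(\cs w+\cs b)\frac{S(w)S(b)}{S(b+w)}=e^{-w}+O(e^{-b}),\qquad \mu=-\tanh\frac w2+O(e^{-b}).
$$
So our equation is $e^{-(n-2)w}+O(e^{-b})=1$. By Rouch\'e's theorem, it has exactly one root $w_l$ near $2i\eta_l$. This root is simple, hence analytic in $k$, and $w_l=2i\eta_l+O(e^{-b})$. Since $|Z^ne^{2\nu w}|=1$ on the imaginary axis, the roots are symmetric in this axis, and $w_l$ lies on it. Finally,
$$
z_l=Ze^{-\mu_lb}=\exp\big(-2i\eta_l+ib\tan\eta_l+O(be^{-b})\big),
$$
and $b=2a$. \proofend

Denote by $\beta^l$ the solution of Lemma \ref{bloch} with $w=w_l$. Two more solutions of (\ref{linsys}) are $\dot A^k$ and the infinitesimal rotation ${\bf 1}=(\dots,1,1,\dots)$.

\begin{lemma} \label{indep}
For $k$ close to $1$, the $2L+2$ solutions $\beta^l,\overline{\beta^l},\dot A^k,{\bf 1}$ are linearly independent, and the solution $\partial_kA^k$ is not a linear combination of them.
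\end{lemma}

\proof Consider the components with $j=0$ as meromorphic functions of $t$; the continuation of $\overline{\beta_0^l(t)}$ is $-\beta_0^l(-t)$. All $2L+2$ functions are eigenfunctions of the translations by $2K/c$ and $2iK'/c$. For the second translation the eigenvalues are $e^{\pm2iK'\mu_l}$, $-1$ and $1$. They are distinct, because $e^{\pm2iK'\mu_l}\to e^{\pm\pi\tan\eta_l}$. This proves independence.

Let $x(t)=\dot\alpha_0=2c\dn ct$, let $p$ be either of its periods $2K/c$, $4iK'/c$, and let $\Theta$ be the translation by $p$. Differentiating $x(t+p)=x(t)$ in $k$ gives
$$
(\Theta-1)\,\partial_kx=-\frac{dp}{dk}\,\dot x,\qquad (\Theta-1)^2\,\partial_kx=0.
$$
If $\partial_kA^k$ were a combination of our solutions, then $\partial_kx$ would be a finite sum of eigenfunctions of $\Theta$. The second equality would force $(\Theta-1)\partial_kx=0$, so $dp/dk=0$ for both periods. But $K'/K$ has a negative derivative in $k$, a contradiction. \proofend

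\begin{lemma} \label{sign}
The product $\prod_{l=1}^L\sin\chi_l(k)$ takes both signs in every interval $(k_0,1)$.
\end{lemma}

\proof By Lemma \ref{modes}, the product equals $\Pi(a)+o(1)$ as $a=K/n\to\infty$, where
$$
\Pi(a)=\prod_{l=1}^L\sin(a\tan\eta_l-\eta_l).
$$
The last factor has a simple zero at $a_0=\eta_L\cot\eta_L$. The function $\eta\cot\eta$ is positive and decreasing on $(0,\pi/2)$, so $-\pi/2<a_0\tan\eta_l-\eta_l<0$ for $l<L$, and the other factors do not vanish at $a_0$. Thus $\Pi$ takes both signs. Being almost periodic, it returns arbitrarily close to each of its values for arbitrarily large $a$. \proofend


\section{Which $n$ admit non-circular $n$-fine ovals?} \label{exist}

\begin{theorem} \label{main}
For every $n\ge5$ there exist infinitely many pairwise non-congruent, non-circular, real analytic simple $n$-fine ovals whose equitangent $n$-gons are inscribed in the unit circle $\G$. In particular, the two tangent segments to such an oval from every point of $\G$ are equal.
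\end{theorem}

\proof By Lemma \ref{sign}, choose $k_1<k_2$ at which $\prod\sin\chi_l$ has opposite signs. Take them so close to $1$ that Lemmas \ref{modes} and \ref{indep} apply on $[k_1,k_2]$ and, by (\ref{Wlim}), $W(A^k)\ne0$ there.

For small $s\in\R^L$ set
$$
A(k,s)=A^k(0)+\sum_{l=1}^Ls_l\,{\rm Re}\,\beta^l(0).
$$
By (\ref{props}), this polygon is fixed by $R_0$, so it lies in ${\cal X}$. A solution of (\ref{linsys}) is determined by its value at any one moment, so Lemma \ref{indep} shows that $(k,s)\mapsto A(k,s)$ is an immersion.

We want the trajectory of $A(k,s)$ to reach a fixed point of $R_1$. At first we ask for this only up to a rotation. Let $M=M(k,s,\tau)$ be the image of $A(k,s)$ under the flow of $\xi$ in time $T/2+\tau$, and put
$$
F_k(s,\tau,\rho)=\frac{M-R_1M}{2}+\rho\,{\bf 1}.
$$
Then $F_k=0$ if and only if $M+\rho{\bf 1}$ is fixed by $R_1$; in particular, $F_k(0)=0$. The values of $F_k$ lie in the space $V$ of real $n$-periodic sequences with $v_j=v_{-1-j}$. Its dimension is $\lceil n/2\rceil=L+2$, the number of the variables $(s,\tau,\rho)$.

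\begin{lemma} \label{jac}
The Jacobians of $F_{k_1}$ and $F_{k_2}$ at the origin are non-zero and have opposite signs.
\end{lemma}

\proof By (\ref{props}), $R_1\beta^l(T/2)=z_l^{-1}\overline{\beta^l(T/2)}$. Write $e^{i\chi_l}\beta^l(T/2)=p_l+iq_l$ with real $p_l,q_l$. Then $R_1p_l=p_l$, $R_1q_l=-q_l$, and ${\rm Re}\,\beta^l(T/2)=p_l\cos\chi_l+q_l\sin\chi_l$. By Lemma \ref{field}, the partial derivatives of $F_k$ at the origin are
$$
\partial_{s_l}F_k=q_l\sin\chi_l,\qquad \partial_\tau F_k=\dot A^k(T/2),\qquad \partial_\rho F_k={\bf 1}.
$$
By Lemma \ref{indep}, the vectors $q_1,\dots,q_L,\dot A^k(T/2),{\bf 1}$ form a basis of $V$, and this basis depends continuously on $k$. So the Jacobian is $\prod\sin\chi_l$ times a continuous non-vanishing function. \proofend

Now we apply Krasnosel'skii's degree argument \cite{Kr}. For every small $\eps>0$, the maps $F_{k_1}$ and $F_{k_2}$ have opposite degrees $\pm1$ on the ball of radius $\eps$. By homotopy invariance, some $F_k$ with $k\in[k_1,k_2]$ vanishes at a point of the boundary sphere. Letting $\eps\to0$, we obtain a sequence of solutions of $F_k(s,\tau,\rho)=0$ with
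$$
0\ne(s,\tau,\rho)\to0,\qquad k\to k_*\in[k_1,k_2].
$$
Below we consider only sufficiently late terms of this sequence.

The integral $W$ removes the rotation. Indeed, by Lemma \ref{sym}, $W(M)=W(A(k,s))$ is real, and it is not zero. The number $W(M+\rho{\bf 1})=e^{i\rho}W(M)$ is real too. As $\rho$ is small, $\rho=0$, and $M$ is fixed by $R_1$. Moreover $s\ne0$. Otherwise $M=A^k(T/2+\tau)$, and the equality $\alpha_0=-\alpha_{-1}$ reads $\am(a+c\tau)=\am(a-c\tau)$, which gives $\tau=0$ as well.

By Lemma \ref{sym}, the trajectory of $A(k,s)$ satisfies $\alpha_j(t+\widetilde T)=\alpha_{j+1}(t)$ with $\widetilde T=T+2\tau$. Along our sequence, these trajectories converge to $A^{k_*}(t)$ with all derivatives on bounded time intervals. Therefore $\dot\alpha_j>0$ and $h+h''>0$. Lemma \ref{oval} provides analytic simple $n$-fine ovals that converge to the circle of Example \ref{jacobi} with $k=k_*$.

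It remains to show that these ovals are not circles. If one of them is a circle, then $\dot\alpha_0^2$ is the power of the point $e^{i\alpha_0}$ with respect to it, hence a linear combination of $1$, $\cos\alpha_0$ and $\sin\alpha_0$. The function $\alpha_0(t)$ is odd, so the sine is absent. By closeness to $A^{k_*}$, we can write
$$
\dot\alpha_0^2=4\tilde c^{\,2}\Big(1-\tilde k^2\sin^2\frac{\alpha_0}{2}\Big)
$$
with $\tilde c>0$ and $\tilde k$ close to $k_*$. Thus $\alpha_0(t)=2\am(\tilde ct,\tilde k)$. From $\alpha_0(n\widetilde T)=2\pi$ we get $\tilde c\,\widetilde T=2K(\tilde k)/n$, and therefore
$$
A(k,s)=A^{\tilde k}(0)=A(\tilde k,0).
$$
But the immersion $A(\cdot,\cdot)$ is injective near $(k_*,0)$, and $s\ne0$, a contradiction.

A sequence of non-circular ovals converging to a circle contains infinitely many congruence classes, and the theorem follows. \proofend

Combining this with Theorem \ref{flex} and with the rigidity of $3$- and $4$-fine curves \cite[Section 6]{JT}, we obtain the answer to the question in the title of the section.

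\begin{corollary}
Let $n\ge3$. Non-circular $n$-fine ovals exist if and only if $n\ge5$, and then they form a family depending on an arbitrary function of one variable.
\end{corollary}

\begin{remark}
{\rm Theorem \ref{main} is compatible with the infinitesimal rigidity statement of \cite[Section 8]{JT}. That statement concerns concentric circles, whereas our ovals branch off small circles that nearly touch $\G$.}
\end{remark}

We have not treated star-shaped polygons that wind $m>1$ times around the oval. For them the limiting equation in Lemma \ref{modes} becomes $e^{-(n-2m)w}=1$, which has a root in the strip only if $n-2m\ge3$. This suggests the following statement, established above only for $m=1$.

\begin{conjecture}
Let $m$ and $n$ be coprime, with $1\le m<n/2$. A non-circular $n$-fine oval whose polygons wind around it $m$ times exists if and only if $n\ge2m+3$.
\end{conjecture}


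\end{document}
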